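# Convex hulls and ultrafilter limits of measurable functions

Claude

*Autonomous unpublished manuscript*

**Introduction** Let $\mathcal L^0$ be the space of Lebesgue measurable real functions on $[0,1]$, with the topology of pointwise convergence. Talagrand [Ta84] proved that if $[0,1]$ is not covered by fewer than $\mathfrak c$ closed negligible sets, then every separable compact subset of $\mathcal L^0$ is stable. Among the consequences (see [SF93], 2E) are the following.

(α) The closed convex hull of a separable compact subset of $\mathcal L^0$ lies in $\mathcal L^0$.

(β) If $Y$ is a separable compact Radon probability space, a function on $[0,1]\times Y$ which is measurable in the first variable and continuous in the second is jointly measurable.

(γ) If the measurable sets $E_n$ are independent, $\mu E_n\to0$ and $\sum_n(\mu E_n)^k=\infty$ for every $k$, then some ultrafilter limit of the $E_n$ is non-measurable.

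Shelah and Fremlin [SF93] showed that a separable compact subset of $\mathcal L^0$ can consistently fail to be stable. Their example leaves (α)–(γ) untouched, and they asked whether these statements can fail ([SF93], Problems 2H(a), (c), (d); the last goes back to W. Moran). I know of no earlier answer to these three questions. All three are answered here.

**Theorem A** *It is relatively consistent with ZFC that there is a countable set $A\subseteq\mathcal L^0$ of characteristic functions, with closure $Z\subseteq\{0,1\}^{[0,1]}$, such that*

(i) *every member of $Z\setminus A$ is zero almost everywhere;*

(ii) *for every rational $\theta\in(0,1)$ there is a set $D$ of outer measure $1$ such that, for every $E\subseteq D$, the function $\theta\chi E$ is the barycentre of a Radon probability on $Z$.*

*In particular (α) and (β) can both fail.*

This strengthens the theorem of [SF93], because a uniformly bounded stable set has its closed convex hull in $\mathcal L^0$ ([Ta84], §9.1 and 11-2-1). The model also satisfies the principle (†) from which the examples of [SF93] are derived. By contrast, (γ) needs no special axiom.

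**Theorem B** (ZFC) *An independent sequence $\langle E_n\rangle$ in a Radon probability space has a limit of outer measure $1$ along some non-principal ultrafilter iff $\sum_n(\mu E_n)^k=\infty$ for every $k$. If $\limsup\mu E_n<1$, such a limit is non-measurable.*

The forcing is in §1, Theorem A is deduced in §2, and Theorem B is proved in §3, which can be read on its own.

## 1. The model

We force with products of finite trees. The function dp and the method of 1B, 1D(a) and 1E are adapted from [SF93], 1A–1D. Halving and the reading of names (1H–1I) are techniques of creature forcing [RS99], [KS09], and 1J is a version of a partition theorem of [DLT04] and [SZ11]. Proofs are given in the forms needed. The new ingredient is a system of labelled coordinates which keeps certain sets non-negligible.

As usual $q\le p$ means that $q$ is stronger. Write $\Delta=\{0,1\}^{\mathbb N}$, $\lambda$ for its usual measure, and $[t]=\{z\in\Delta:t\subseteq z\}$.

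**1A Definitions (a)** For a family $\mathcal A$ of non-empty sets, $\operatorname{dp}(\mathcal A)$ is the least size of a set meeting every member of $\mathcal A$. This is subadditive, and
$$\operatorname{dp}\{C\in\mathcal A:C\cap I=\emptyset\}\ge\operatorname{dp}(\mathcal A)-\#I.$$

**(b)** A *$k$-colouring* of $n$ is a partial function from $[n]^2$ to $\{0,1\}^{\le k}$. A *$b$-marked set* is a non-empty $V\subseteq n$ of size at most $b$, with a distinguished subset $V^0$. Marked sets $V$, $W$ *$t$-match* if they are disjoint, every pair joining $V^0$ to $W^0$ has colour $t$, and no other pair joining $V$ to $W$ is coloured.

**1B Lemma** Fix $k$ and $b\ge1$. For all large $n$, setting $l=\lceil(\ln n)^2\rceil$, there is a $k$-colouring of $n$ such that

(i) each point lies in at most $2^{-k-2}n/b$ coloured pairs;

(ii) for every colour $t$ and all pairwise disjoint $b$-marked sets $V_1,\dots,V_l,W_1,\dots,W_l$, some $V_i$ $t$-matches some $W_j$.

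**proof** Colour the pairs independently, each colour having probability $\rho=2^{-2k-4}/b$. A pair is coloured with probability at most $2^{-k-3}/b$, so by Hoeffding's inequality (i) holds with probability tending to $1$. In (ii) the $l^2$ possible matches are independent events of probability at least $\rho^{b^2}$. So (ii) fails with probability at most
$$2^{k+1}(2n+1)^{2lb}\exp(-l^2\rho^{b^2}),$$
which tends to $0$. ∎

**1C Construction: part 1 (a)** Choose powers of two $n_k$ recursively. Writing
$$P_k=\prod_{i<k}2^{(i+1)n_i},\quad b_k=2^{k+P_k+3},\quad H_k=2^{kb_k},\quad l_k=\lceil(\ln n_k)^2\rceil,\quad L_k=l_k^2,$$
take $n_k$ so large that 1B applies with $b=b_k$, and
$$L_k\ge\max\bigl(b_k^{(k+1)P_k},4l_kb_k\bigr),\qquad L_k^{H_k}+b_k\le2^{-k-2}n_k.$$
Fix a $k$-colouring of $n_k$ as in 1B. Let $X=\prod_kn_k$, with its product probability $\mu$. Let $\Omega_k$ be the set of non-empty subsets of $n_k$.

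**(b)** A *$k$-tree* on a set $B$ of ordinals is a pair $(c,K)$, where $K\subseteq B$, $\#K\le k$, $\emptyset\ne c\subseteq\Omega_k^B$, and any two distinct members of $c$ first differ at a point of $K$. Thus $\#c\le2^{kn_k}$. Its *norm* $\|c\|$ is the greatest integer $h\le H_k$ such that
$$\operatorname{dp}\{v(\alpha):v\in c,\ v{\restriction}\alpha=u{\restriction}\alpha\}\ge L_k^h\quad\text{for all }u\in c,\ \alpha\in K.$$
A non-empty subset of $c$ is regarded as a tree with the same $K$ unless stated otherwise.

**1D Lemma** Let $(c,K)$ be a $k$-tree.

(a) A function on $c$ with at most $L_k$ values is constant on some $e\subseteq c$ with $\|e\|\ge\|c\|-1$.

(b) If $\|c\|\ge1$ and $\#I\le L_k/2$, then $c[I]=\{u\in c:u(\alpha)\cap I=\emptyset\ \forall\alpha\in K\}$ is non-empty and has norm at least $\|c\|-1$.

(c) If $K'\subseteq K$, there is an $e\subseteq c$ such that $(e,K')$ is a $k$-tree of norm at least $\|c\|$.

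(d) For each $k$ let $c_k$ be a $k$-tree, and $g_k$ a continuous function on $\prod_jc_j$ with at most $b_k$ values. Then there are $e_j\subseteq c_j$, with $\|e_j\|\ge\|c_j\|-1$, such that $g_k$ is constant on $\{s\}\times\prod_{j\ge k}e_j$ for every $k$ and every $s\in\prod_{j<k}c_j$.

**proof (a)** Work downwards through $K$. At each node the successors have already been assigned values. Keep the successors with one value, chosen so that dp is divided by at most $L_k$, and assign that value to the node.

**(b)** Use 1A(a) at each node, noting that $L_k^h-L_k/2\ge L_k^{h-1}$ for $h\ge1$.

**(c)** Keep just one successor of each node at the coordinates in $K\setminus K'$.

**(d)** By compactness it is enough to treat finitely many $g_k$, say those with $k\le k^*$. They depend only on coordinates below some $m>k^*$. Put $e_j=c_j$ for $j\ge m$. For $j=m-1,\dots,0$ choose $e_j$ so that $g_k$ is constant on $\{s\}\times\prod_{i\ge j}e_i$ whenever $k\le\min(j,k^*)$ and $s\in\prod_{i<j}c_i$. To do this, apply (a) to the function which assigns to $u\in c_j$ the list of the values of these $g_k$ on the sets $\{s^\frown u\}\times\prod_{i>j}e_i$. There are at most $b_j^{(j+1)P_j}\le L_j$ such lists. ∎

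**1E Lemma** Let $(c,K)$, $(c',K')$ be $k$-trees on $B$, $B'$, where $B$ lies entirely below $B'$, $\#(K\cup K')\le k$, and both norms are at least $h\ge2$. Suppose given $b_k$-marked sets
$$V(u)\subseteq\bigcup_{\alpha\in K}u(\alpha)\quad(u\in c),\qquad V'(u')\subseteq\bigcup_{\alpha\in K'}u'(\alpha)\quad(u'\in c').$$
For any $t\in\{0,1\}^{\le k}$ there is a $k$-tree $(e,K\cup K')$, with $e\subseteq c\times c'$ and $\|e\|\ge h-2$, such that $V(u)$ $t$-matches $V'(u')$ for every $(u,u')\in e$.

**proof** Write $l=l_k$. Call a marked set *good* if it $t$-matches $V'(u')$ for all $u'$ in some subset of $c'$ of norm at least $h-2$, and *bad* otherwise.

Suppose that $V_1,\dots,V_l$ are disjoint bad sets. Take a maximal disjoint family of marked sets which miss $\bigcup_iV_i$ and $t$-match no $V_i$. By 1B(ii) it has fewer than $l$ members. Let $I$ be the union of these members and the $V_i$. Then $\#I\le2lb_k\le L_k/2$, and every marked set missing $I$ $t$-matches some $V_i$. This applies to $V'(u')$ for each $u'\in c'[I]$. By 1D(b) and 1D(a) some $V_i$ is good, a contradiction.

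So a maximal disjoint family of bad sets has fewer than $l$ members. Let $I'$ be its union. For each $u\in c[I']$ the set $V(u)$ is good; choose a witness $e_u\subseteq c'$. Take $e=\{(u,u'):u\in c[I'],\ u'\in e_u\}$. ∎

**1F Construction: part 2** Assume CH in the ground model.

**(a)** Let $\langle(U_\xi,\theta_\xi)\rangle_{\xi<\omega_1}$ list all pairs consisting of an infinite subset of $\mathbb N$ and a rational in $(0,1)$. List the closed negligible subsets of $\Delta$ in type $\omega_1$, and choose a closed $C_\xi\subseteq\Delta$, of measure $\theta_\xi$, missing those listed before $\xi$. For $k\in U_\xi$ set
$$S_\xi(k)=\{i:i<2^{-\#(U_\xi\cap k)}n_k\}.$$
The set $N_\xi=\{x\in X:x(k)\in S_\xi(k)\text{ for infinitely many }k\in U_\xi\}$ is negligible. These Borel sets will be reinterpreted in the extension without change of notation.

**(b)** A condition $p\in\mathbb P$ consists of a countable $B\subseteq\omega_2$; for each $k$, a $k$-tree $(c_k,K_k)$ on $B$ and a real $d_k\ge0$; an infinite $U\subseteq\mathbb N$; and a partial function $\tau$ from $B$ to $\omega_1$. Members of $\operatorname{dom}\tau$ are *labelled*. Put
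$$\operatorname{nor}_k(p)=\min\Bigl(\frac{k}{\#K_k+1},\ \frac{\log_2(\|c_k\|-d_k)}{b_k}\Bigr),$$
read as $-\infty$ if $\|c_k\|\le d_k$. We require that $\operatorname{nor}_k(p)\to\infty$, and that each $\alpha\in B$ belongs to $K_k$ for all large $k$. We also require, for any labelled $\alpha,\gamma$ (possibly equal), that for all large $k\in U$ and all $u\in c_k$:

(L1) $k\in U_{\tau(\alpha)}$, $u(\alpha)\subseteq S_{\tau(\alpha)}(k)$ and $\#u(\alpha)\le P_k$;

(L2) $u(\alpha)\cap u(\gamma)=\emptyset$ if $\alpha\ne\gamma$;

(L3) if a pair joining $u(\alpha)$ to $u(\gamma)$ has colour $t$, then $[t]\cap C_{\tau(\alpha)}\cap C_{\tau(\gamma)}=\emptyset$.

**(c)** Say that $q\le p$ if

- $B^q\supseteq B^p$, $\tau^q{\restriction}B^p=\tau^p$, and $U^q\setminus U^p$ is finite;
- $u{\restriction}B^p\in c^p_k$ for every $k$ and every $u\in c^q_k$;
- $K^q_k\supseteq K^p_k$ and $d^q_k\ge d^p_k$ for all large $k$.

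The top element has $B=\emptyset$, $d_k=0$ and $U=\mathbb N$.

**(d)** Write $\operatorname{nor}_{\ge m}(p)=\inf_{k\ge m}\operatorname{nor}_k(p)$ and $\operatorname{pos}(p,m)=\prod_{k<m}c^p_k$. The latter has at most $P_m$ members. For $s\in\operatorname{pos}(p,m)$, obtain $p^s$ by replacing $c_k$ with $\{s(k)\}$ for $k<m$. These conditions form a predense set below $p$.

Consequently a generic filter $G$ determines sets $\Phi_\alpha(k)\in\Omega_k$ such that $\langle\Phi_\alpha(k)\rangle_{\alpha\in B^p}\in c_k^p$ for every $p\in G$ and every $k$. It also determines a labelling $\tau$, and a filter $\mathcal U$ generated by the cofinite sets and the $U^p$ for $p\in G$.

**(e)** Say that $q\le_mp$ if $q\le p$; $K^q_k\supseteq K^p_k$ and $d^q_k\ge d^p_k$ for *every* $k$; and, for $k<m$, equality holds in both and $c^q_k$ projects onto $c^p_k$. These projections are then norm-preserving bijections, and we identify $\operatorname{pos}(q,m)$ with $\operatorname{pos}(p,m)$.

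**(f)** If $\|c_k\|>d_k$, to *halve* level $k$ is to replace $d_k$ by $d_k'=\frac12(d_k+\|c_k\|)$. This lowers $\operatorname{nor}_k$ by at most $1/b_k$. So does keeping $d_k$ and $K_k$ while replacing $c_k$ by any tree of norm at least $d_k'$.

**1G Lemma** (a) Suppose that $m_0<m_1<\dots$, $p_{i+1}\le_{m_i}p_i$ and $\operatorname{nor}_{\ge m_i}(p_{i+1})\to\infty$. Then there is a $q$, with $B^q=\bigcup_iB^{p_i}$, such that $q\le_{m_i}p_i$ for every $i$.

(b) Let $\alpha<\omega_2$ lie above $B^p$. Suppose that $\mathcal A_k(u)\subseteq\Omega_k$ has dp at least $L_k^{H_k}$ for all $k$ and $u\in c^p_k$. Then there is a $q\le p$, with $B^q=B^p\cup\{\alpha\}$ and the same $U$ and $\tau$, such that $c^q_k=\{u\cup\{(\alpha,C)\}:u\in c^p_k,\ C\in\mathcal A_k(u)\}$ for all large $k$.

**proof (a)** At each level take the eventual $K_k$ and $d_k$, and the inverse limit of the $c_k^{p_i}$. For $m_i\le k<m_{i+1}$ this gives $\operatorname{nor}_k(q)=\operatorname{nor}_k(p_{i+1})$. Take the union of the labellings, and an infinite $U$ almost included in every $U^{p_i}$. Each instance of (L1)–(L3) is inherited from some $p_i$.

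**(b)** Add $\alpha$ to $K_k$ for large $k$; this leaves $\|c_k\|$ unchanged. At the other levels give $\alpha$ a constant value. ∎

Say that $q$ *settles* a dense open set $\mathcal D$ if, for some $m$, $q^s\in\mathcal D$ for every $s\in\operatorname{pos}(q,m)$. This passes to stronger conditions. Also, if $q^s$ settles $\mathcal D$ for every $s\in\operatorname{pos}(q,m)$, so does $q$.

**1H Lemma** If $\mathcal D$ is dense and open, $M\ge0$ and $\operatorname{nor}_{\ge m}(p)\ge M+1$, there is a $q\le_mp$ which settles $\mathcal D$ and has $\operatorname{nor}_{\ge m}(q)\ge M$.

**proof (a)** We first find $p'\le_mp$, with $\operatorname{nor}_{\ge m}(p')\ge M$, such that

$(*)$ if $\bar q\le_mp'$, $\|c_k^{\bar q}\|\ge d_k^{\bar q}$ for all $k\ge m$, $s\in\operatorname{pos}(p,m)$, and $\bar q^s$ settles $\mathcal D$, then $(p')^s$ settles $\mathcal D$.

Take the greatest $j\le P_m$ for which there is a $p^*\le_mp$ such that $\operatorname{nor}_{\ge m}(p^*)\ge M+1-j/b_m$ and $(p^*)^s$ settles $\mathcal D$ for at least $j$ values of $s$. Obtain $p'$ by halving all levels $k\ge m$ of $p^*$.

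Let $\bar q$, $s$ be as in $(*)$. At the finitely many levels $k\ge m$ where $\operatorname{nor}_k(\bar q)<M+1$, thin the tree to $K_k^{p^*}$ by 1D(c), and reset $d_k$ to $d_k^{p^*}$. The result $q'$ satisfies $q'\le\bar q$ and $q'\le_mp^*$. By 1F(f), $\operatorname{nor}_{\ge m}(q')\ge M+1-(j+1)/b_m$. By the maximality of $j$, $(p^*)^s$ must already settle $\mathcal D$. This proves $(*)$.

**(b)** Start with $p_0=p$, $m_0=m$. Choose increasing $m_i$ with $\operatorname{nor}_{\ge m_i}(p_i)\ge M+i+1$, and obtain $p_{i+1}$ from $p_i$ by (a), with $m_i$ and $M+i$ in place of $m$ and $M$. Let $q$ be the limit given by 1G(a). Call $s$ *good* if $q^s$ settles $\mathcal D$. It is enough to show that every $s\in\operatorname{pos}(q,m_0)$ is good.

By 1D(d) there are $e_k\subseteq c_k^q$, with $\|e_k\|\ge\|c^q_k\|-1\ge d^q_k$ for $k\ge m$, having this property: for each $i$ and each $s\in\operatorname{pos}(q,m_i)$, either all or none of the members of $\{s\}\times\prod_{m_i\le k<m_{i+1}}e_k$ are good. If all are, then $s$ is good. To see this, apply $(*)$ at stage $i$ to the condition obtained from $q$ by substituting $e_k$ at the levels $m_i\le k<m_{i+1}$.

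Suppose that $s_0\in\operatorname{pos}(q,m_0)$ is not good. Obtain $q^*$ from $q^{s_0}$ by substituting $e_k$ at all levels $k\ge m_0$. Then no member of any $\operatorname{pos}(q^*,m_i)$ is good. Take $q'\le q^*$ in $\mathcal D$. Take $i$ so large that $K^{q'}_k\supseteq K^q_k$ and $\|c_k^{q'}\|\ge d_k^{q'}\ge d^q_k$ for $k\ge m_i$. Fix $s'\in\operatorname{pos}(q',m_i)$, with projection $s\in\operatorname{pos}(q^*,m_i)$.

Form $\bar q$ from $q'$ by restoring the levels of $q$ below $m_i$, giving the coordinates outside $B^q$ the constant values specified by $s'$. Then $\bar q\le_{m_i}q$ and $\bar q^s\le q'$. By $(*)$, $s$ is good, a contradiction. ∎

**1I Corollary** (a) For each $k$ let $\dot a_k$ name a member of a given ground-model set of size at most $b_k$. Let $N$ be a countable elementary submodel of a sufficiently large $H(\vartheta)$, containing $\mathbb P$, $p$ and $\langle\dot a_k\rangle$. Then there is a $q\le p$ such that $B^q\subseteq N$, $q$ settles every dense open set in $N$, and $q^s$ decides $\dot a_k$ for every $k$ and every $s\in\operatorname{pos}(q,k)$.

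(b) $\mathbb P$ is proper, and every member of $\mathbb N^{\mathbb N}$ in the extension is dominated by one in the ground model.

(c) Every member of $\Delta$ in the extension lies in a closed negligible set coded in the ground model.

**proof (a)** Settle the dense open sets of $N$ in turn, applying 1H inside $N$ with increasing $m$ and $M$. Take a limit by 1G(a). This reads each $\dot a_k$ as a continuous function on the product of its trees. Now apply 1D(d).

**(b)** Each dense open set in $N$ has a finite subset, lying in $N$, which is predense below the condition just constructed.

**(c)** Apply (a) to the first $\log_2b_k$ digits of the point. They are confined to at most $P_k$ possibilities, and $P_k/b_k\to0$. ∎

**1J Lemma** $\mathcal U$ is forced to be an ultrafilter.

**proof** Let $\dot E$ name a subset of $\mathbb N$ and let $p\in\mathbb P$. By 1I we may suppose that there are $f_k:\operatorname{pos}(p,k)\to\{0,1\}$ with $p^s\Vdash\chi\dot E(k)=f_k(s)$. We seek $q\le p$ and $\epsilon$ such that $f_k=\epsilon$ on $\operatorname{pos}(q,k)$ for every $k\in U^q$. Until the last step, all conditions considered are $\le_0p$ and have the same $B$, $K_k$, $U$, $\tau$ as $p$.

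**(a)** For $Y\subseteq\operatorname{pos}(p,m)$ and $\epsilon\in\{0,1\}$, say that $(Y,\epsilon)$ is *attainable* in $q$ if, for infinitely many $k\in U$, there are $e_j\subseteq c^q_j$ $(m\le j<k)$ with $\|e_j\|\ge d_j^q$ and $f_k=\epsilon$ on $Y\times\prod_{m\le j<k}e_j$. This depends only on the levels of $q$ from $m$ on. Passing to $q'\le_0q$ creates no new attainable pairs.

Call $q$ *$(m,M)$-steady* if $\operatorname{nor}_{\ge m}(q)\ge M+2/b_m$ and every $q'\le_0q$ with $\operatorname{nor}_{\ge m}(q')\ge M$ has the same attainable pairs at $m$. If $\operatorname{nor}_{\ge m}(q)\ge M'+1$, we can strengthen $q$ at levels from $m$ on to make it $(m,M)$-steady for some $M\ge M'$. Indeed, each failure of steadiness lets us remove a pair at a cost of $2/b_m$ in the lower bound, and there are at most $2^{P_m+1}$ pairs.

**(b)** We construct $(m_i,M_i)$-steady conditions $q_i$, with $M_i\ge i$, in which $(\operatorname{pos}(q_i,m_i),\epsilon)$ is attainable. Choose $q_0$ with $\operatorname{pos}(q_0,m_0)$ a singleton. Applying 1D(d) to each $f_k$ separately shows that a suitable $\epsilon$ exists.

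Given $q_i$, put $Y=\operatorname{pos}(q_i,m_i)$. The pair $(Y,\epsilon)$ remains attainable when all levels from $m_i$ on are halved. Choose $k_i>m_i$ in $U$ and sets $e_j$ witnessing this, and substitute these sets in $q_i$, keeping its numbers $d_j$. Now $f_{k_i}$ is constantly $\epsilon$, and $\operatorname{nor}_{\ge m_i}\ge M_i+1/b_{m_i}$.

Choose a large $m_{i+1}>k_i$. Use (a) to obtain an $(m_{i+1},M_{i+1})$-steady $q'$, with $M_{i+1}\ge M_i+1$, changing only levels from $m_{i+1}$ on. If the levels of $q'$ in $[m_i,m_{i+1})$ are halved, we still have $\operatorname{nor}_{\ge m_i}\ge M_i$. So $(Y,\epsilon)$ is still attainable, by the steadiness of $q_i$. Infinitely many of the witnessing $k$ use the same sets $e_j$ for $m_i\le j<m_{i+1}$. Substitute these sets in $q'$, keeping its $d_j$, to obtain $q_{i+1}$. It has the required properties, and $\operatorname{nor}_{\ge m_i}(q_{i+1})\ge M_i$.

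Take the levelwise limit of the $q_i$, with $U^q=\{k_i:i\in\mathbb N\}$. ∎

In the extension, say that $x\in X$ *follows* a labelled $\alpha$ if $\{k:x(k)\in\Phi_\alpha(k)\}\in\mathcal U$. By (L2), a point follows at most one labelled $\alpha$. By (L1), if it does so then it belongs to $N_{\tau(\alpha)}$.

**1K Lemma** Let $\theta\in(0,1)$ be rational. It is forced that every closed $F\subseteq X$ of positive measure contains a point following some $\alpha$ with $\theta_{\tau(\alpha)}=\theta$.

**proof (a)** Start with any condition $p$ and a name for $F$. Write $\mu(F|v)$ for the relative measure of $F$ in the cylinder determined by $v$. By the martingale convergence theorem, the extension contains a function $g$, with $g(m)\ge m$, having this property: if $k\ge g(m)$, each $v\in\prod_{j<m}n_j$ with $\mu(F|v)>0$ has an extension $v'\in\prod_{j<k}n_j$ with
$$\mu(F|v')\ge1-2^{-m-2}\Big/\prod_{j<m}n_j.$$
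Strengthening $p$, we may take $g$ in the ground model, by 1I(b). Choose $k_0<k_1<\dots$ in $U^p$ with $k_i\ge g(m_i)$, where $m_0=0$ and $m_{i+1}=k_i+1$. Take $\xi$ with $U_\xi=\{k_i:i\in\mathbb N\}$ and $\theta_\xi=\theta$, and replace $U^p$ by $U_\xi$.

In the extension, for $k=k_i$ and $m=m_i$, choose $v'$ for each $v$ as above. Let $R_k$ be the set of $j<n_k$ such that $\mu(F|v'^\frown j)>0$ for all the chosen $v'$. Its complement has size at most $2^{-i-2}n_k$, so
$$\#(R_k\cap S_\xi(k))\ge3\cdot2^{-k-2}n_k.$$
Every member of $\prod_{k\in U_\xi}R_k$ extends to a point of $F$: alternately pass from $v$ to $v'$ and append the prescribed value.

By 1I(a), since $2^{n_k}\le b_{k+1}$, there is a $q\le p$ such that $q^{s^\frown u}$ decides $R_k$, say as $R_k(s,u)$, whenever $k\in U_\xi$, $s\in\operatorname{pos}(q,k)$ and $u\in c^q_k$.

**(b)** For $k\in U_\xi$ and $u\in c^q_k$, put
$$I(u)=\bigcup\{u(\gamma):\gamma\in K^q_k,\ \#u(\gamma)\le P_k\}.$$
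Let $\mathcal A_k(u)$ consist of the sets $C\subseteq S_\xi(k)\setminus I(u)$ such that $\#C\le P_k$, $C$ meets every $R_k(s,u)$, and no coloured pair joins $C$ to $C\cup I(u)$.

This family has dp at least $L_k^{H_k}$. For let $\#I'<L_k^{H_k}$. For each $s$ in turn choose a point of $R_k(s,u)\cap S_\xi(k)$ which is outside $I'\cup I(u)$ and is not joined by a coloured pair to $I(u)$ or to an earlier choice. As $(k+1)P_k\le b_k$, 1B(i) shows that the number of points excluded is at most
$$L_k^{H_k}+b_k+2^{-k-2}n_k\le2\cdot2^{-k-2}n_k.$$
So the choices can be made, and they give a member of $\mathcal A_k(u)$ missing $I'$.

Put $\mathcal A_k(u)=\Omega_k$ for $k\notin U_\xi$. Add a coordinate $\alpha$ by 1G(b), and give it the label $\xi$. The new instances of (L1)–(L3) hold, because for each previously labelled $\gamma$ we have $u(\gamma)\subseteq I(u)$ for all large $k\in U^q$. The resulting condition forces that $\Phi_\alpha(k)$ meets $R_k$ for all large $k\in U_\xi$, and that $U_\xi\in\mathcal U$. So it forces that a point of $F$ follows $\alpha$. ∎

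**1L Main Lemma** The following is forced. If $E\subseteq X$ is not negligible, $z\in\Delta$ and $r\ge1$, there are $x_0,\dots,x_r\in E$, an initial segment $t$ of $z$, and an $m$, such that the $x_i$ agree below $m$ and $\{x_i(k),x_j(k)\}$ has colour $t$ whenever $i<j\le r$ and $k\ge m$.

**proof (a)** Let $p$ force that $\dot E$ is non-negligible and that $\dot z\in\Delta$. By 1I(c) and the choice of the $C_\xi$, we may suppose that there is a $\xi_0<\omega_1$ such that $p$ forces $\dot z\notin C_\xi$ for every $\xi\ge\xi_0$.

Fix $\beta<\omega_2$ above $B^p$. Add it as an unlabelled coordinate by 1G(b), using the family of non-empty $C\subseteq n_k$ with $\#C\ge(1-2^{-k})n_k$; this has dp at least $2^{-k}n_k$. The set
$$\Psi_\beta=\{x:x(k)\in\Phi_\beta(k)\text{ for all large }k\}$$
is then forced to be conegligible. Let $\dot x_\beta$ name a member of $\dot E\cap\Psi_\beta\setminus\bigcup_{\xi<\xi_0}N_\xi$.

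If $\dot x_\beta$ follows $\alpha$, then $\tau(\alpha)\ge\xi_0$, so $\dot z\notin C_{\tau(\alpha)}$. There is at most one such $\alpha$, and $C_{\tau(\alpha)}$ is closed. We can therefore strengthen the condition, and find $t$, so as to force that $t\subseteq\dot z$ and that $\dot x_\beta$ follows no *critical* coordinate. Here a labelled $\alpha$ is called critical if $[t]\cap C_{\tau(\alpha)}\ne\emptyset$. We also decide a level from which $\dot x_\beta(k)\in\Phi_\beta(k)$.

**(b)** Let $\mathcal E_\alpha$ be the open set of those $q$, with $\alpha\in B^q$, such that $q\Vdash\dot x_\beta(k)\notin\Phi_\alpha(k)$ for all but finitely many $k\in U^q$. By 1J, it is dense below any extension of our condition in which $\alpha$ is critical. Enlarge $\mathcal E_\alpha$ to a dense open set $\mathcal D_\alpha$ by adding the conditions with no extension in $\mathcal E_\alpha$.

Apply 1I(a), with $\langle\mathcal D_\alpha\rangle_{\alpha<\omega_2}\in N$ and $\dot a_{k+1}=\dot x_\beta(k)$. We obtain $q=q_\beta$, settling $\mathcal D_\alpha$ for every $\alpha\in B^q$, and functions $h_k$ such that
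$$q^{s^\frown u}\Vdash\dot x_\beta(k)=h_k(s,u)\qquad(s\in\operatorname{pos}(q,k),\ u\in c^q_k).$$
They satisfy:

(1) for all large $k$, $h_k(s,u)\in u(\beta)$ for all $s,u$;

(2) for each critical $\alpha\in B^q$ and all large $k\in U^q$, $h_k(s,u)\notin u(\alpha)$ for all $s,u$.

**(c)** By CH and the $\Delta$-system lemma we can choose $\beta_0,\dots,\beta_r$ such that
$$B^{q_{\beta_i}}=B^*\cup B_i,\qquad B^*<B_0<\dots<B_r,\qquad\beta_i\in B_i.$$
There are only $\aleph_1$ isomorphism types of the data involved. So we may arrange that the order isomorphisms between these sets carry the conditions, the coordinates $\beta_i$ and the functions $h_k$ to one another, and that $t$, $U$ and $\langle d_k\rangle$ are the same for all $i$. Write $(c_k^i,K_k^i)$ for the trees of $q_{\beta_i}$, and $h^i_k$ for its functions.

For large $k$ and $u\in c^i_k$, define a marked set $V_i(u)$ as follows. Its distinguished part is
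$$V_i^0(u)=\{h^i_k(s,u):s\in\operatorname{pos}(q_{\beta_i},k)\},$$
and
$$V_i(u)=V_i^0(u)\cup\bigcup\{u(\alpha):\alpha\in K^i_k\cap B_i,\ \#u(\alpha)\le P_k\}.$$
By (1), $V_i(u)\subseteq\bigcup\{u(\alpha):\alpha\in K^i_k\cap B_i\}$ for large $k$. Fix $m$ so that for $k\ge m$ this inclusion holds, $t$ has length at most $k$, and
$$(r+1)\#K^0_k\le k,\qquad(r+1)(k+1)P_k\le b_k,\qquad\|c^0_k\|\ge2r.$$

**(d)** Let $k\ge m$. The trees $c_k^i$ have the same projection to $B^*$. For each $w$ in this projection, the fibre of $c_k^i$ over $w$ is a tree on $B_i$ of norm at least $\|c_k^0\|$. Join these fibres in order by $r$ applications of 1E. At each step, the marked set for the part already joined is the union of its marked sets, with the union of their distinguished parts.

Collecting the results over all $w$ gives a $k$-tree $(c_k,\bigcup_iK^i_k)$ of norm at least $\|c_k^0\|-2r$. Each $u\in c_k$ restricts to members $u_i\in c^i_k$, and the sets $V_i(u_i)$ $t$-match in pairs.

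For $k<m$, take $K_k=\emptyset$, and let $c_k$ have a single member, the union of one element of $c^0_k$ and its copies. Keep $U$ and the $d_k$, and take the union of the labellings.

This defines a condition $q$. The norms tend to infinity, so we need only check (L2) and (L3) for labelled $\alpha\in B_i$ and $\gamma\in B_j$, with $i\ne j$. For large $k\in U$ we have $u(\alpha)\subseteq V_i(u_i)$ and $u(\gamma)\subseteq V_j(u_j)$, and these are disjoint. A coloured pair joining them has colour $t$ and has an end in $u(\alpha)\cap V_i^0(u_i)$. If $\alpha$ is critical, (2) excludes this for large $k\in U$. If $\alpha$ is not critical, (L3) permits it.

Now $q\le q_{\beta_i}$ for every $i$. It forces that the points $\dot x_{\beta_i}\in\dot E$ agree below $m$. At levels $k\ge m$ their values lie in the respective sets $V_i^0(u_i)$, so each pair of them has colour $t$. ∎

**1M Theorem** It is relatively consistent with ZFC that the following holds.

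(♯) There are $n_k\ge2^{k+2}$ and $k$-colourings of $n_k$, in which each point lies in at most $2^{-k-2}n_k$ coloured pairs, such that on $X=\prod_kn_k$:

(i) the statement in 1L holds;

(ii) there is a non-principal ultrafilter $\mathcal U$ on $\mathbb N$ such that for each rational $\theta\in(0,1)$ there are a set $D\subseteq X$ of outer measure $1$ and closed sets $C_x\subseteq\Delta$ of measure $\theta$, for $x\in D$, satisfying
$$\{k:\{x(k),y(k)\}\text{ has a colour }t\text{ with }[t]\cap C_x\cap C_y\ne\emptyset\}\notin\mathcal U\quad\text{for all }x,y\in D.$$

**proof** Force with $\mathbb P$ over a model of CH. For (ii), let $D$ be the set of points $x$ following some $\alpha$ with $\theta_{\tau(\alpha)}=\theta$, and put $C_x=C_{\tau(\alpha)}$. Apply 1J, 1K and (L3). ∎

**Remark** Let $W_k\subseteq n_k\times n_k$ consist of the diagonal and the ordered coloured pairs. Then $\#W_k\le2^{-k}n_k^2$, and (i) gives the principle (†) of [SF93], 2D.

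## 2. Convex hulls and joint measurability

**2A Theorem** Assume (♯). Then there are sets $A$ and $Z$ as in Theorem A, and (α) and (β) are false.

**proof** Since $(X,\mu)$ is isomorphic to $[0,1]$ with Lebesgue measure, we work on $X$.

**(a)** Let $\mathcal I$ be the set of pairs $(k,I)$ such that $I\subseteq\prod_{j\le k}n_j$, $\#I\le k$, and for some $z_{kI}\in\Delta$ no pair $\{v(k),v'(k)\}$ with $v,v'\in I$ is coloured by an initial segment of $z_{kI}$. Let $f_{kI}$ be the characteristic function of $\{x:x{\restriction}(k+1)\in I\}$. Let $A=\{f_{kI}:(k,I)\in\mathcal I\}$, with closure $Z$.

Suppose that $\chi E\in Z\setminus A$. It is the limit of the $f_{kI}$ along a non-principal ultrafilter on $\mathcal I$. Along this ultrafilter $k\to\infty$, and $z_{kI}$ converges to some $z$. If $E$ were not negligible, (♯)(i) would give $x,y\in E$ and $t\subseteq z$ such that $\{x(k),y(k)\}$ has colour $t$ for all large $k$. But there are $(k,I)$, with $k$ arbitrarily large, such that $f_{kI}(x)=f_{kI}(y)=1$ and $t\subseteq z_{kI}$. This contradicts the definition of $\mathcal I$. So $E$ is negligible, and $Z$ is a separable compact set of measurable functions.

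**(b)** Take $\theta$, $D$ and $\langle C_x\rangle$ from (♯)(ii), and any $E\subseteq D$. For $z\in\Delta$ put $E_z=\{x\in E:z\in C_x\}$. We show that $\chi E_z\in Z$.

Let $F\subseteq X$ be finite. There is a $k\ge\#F$ such that the points of $F$ have distinct restrictions to $k+1$, and no pair $\{x(k),y(k)\}$ with $x,y\in F\cap E_z$ has a colour $t$ with $[t]\cap C_x\cap C_y\ne\emptyset$. In particular none of these pairs is coloured by an initial segment of $z$. So $I=\{x{\restriction}(k+1):x\in F\cap E_z\}$ satisfies $(k,I)\in\mathcal I$, and $f_{kI}$ agrees with $\chi E_z$ on $F$.

**(c)** Each coordinate of $z\mapsto\chi E_z$ is Borel. By the Stone–Weierstrass theorem, $z\mapsto h(\chi E_z)$ is Borel for every $h\in C(Z)$. So there is a Radon probability $\nu$ on $Z$ with $\int h\,d\nu=\int h(\chi E_z)\,\lambda(dz)$. In particular
$$\int_Zf(x)\,\nu(df)=\theta\chi E(x)\quad\text{for every }x\in X.$$

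**(d)** As $D$ is not negligible, it has a non-measurable subset $E$. The barycentre $\theta\chi E$ belongs to the closed convex hull of $Z$, so (α) fails. The function $(x,f)\mapsto f(x)$ on $X\times Z$ is measurable in $x$ and continuous in $f$. If it were measurable for the completed product $\mu\times\nu$, Fubini's theorem would make $\theta\chi E$ measurable. So (β) fails. ∎

With 1M this proves Theorem A.

**Remark** The restriction $\theta<1$ is necessary. If a Radon probability on $Z$ has a $\{0,1\}$-valued barycentre, its support is that single function, which therefore belongs to $Z$.

## 3. Independent sequences

We now work in ZFC, with fresh notation. Write $\lim_{\mathcal F}E_n=\{x:\{n:x\in E_n\}\in\mathcal F\}$. We build a filter by transfinite recursion. Its initial stages must be easy to cover by small sets, while the whole must be hard to cover. A length with both properties exists because a non-increasing sequence of cardinals is eventually constant. Property (1) below is the familiar random construction of a disperser (compare [Si88]).

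**3A Theorem** Let $\langle E_n\rangle$ be an independent sequence of measurable sets in a Radon probability space, with $p_n=\mu E_n$. There is a non-principal ultrafilter $\mathcal F$ with $\mu^*(\lim_{\mathcal F}E_n)=1$ iff $\sum_np_n^k=\infty$ for every $k$. If $\limsup p_n<1$, every non-principal ultrafilter limit has inner measure $0$.

**proof (a)** Suppose that $\sum_np_n^k<\infty$, and let $D$ be a non-principal ultrafilter limit. The cartesian power $D^k$ lies in the negligible set $\limsup_nE_n^k$, so $D$ is negligible. In (b)–(f) we suppose that all the series diverge.

**(b)** For any $N$ and any finite set of indices, there is an $m\ge2$ such that at least $m^N$ other indices $n$ have $p_n\ge1/m$. Otherwise, grouping the $p_n$ dyadically would give $\sum_np_n^{N+1}<\infty$.

We can therefore choose disjoint finite sets $I_k\subseteq\mathbb N$ and integers $m_k\ge2$ such that $p_n\ge1/m_k$ on $I_k$ and
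$$\#I_k=m_k^{4^kN_k},\qquad\text{where }N_k=k+1+\sum_{i<k}\#I_i.$$
Put $s_j(k)=m_k^{4^{k-j}N_k}$ for $j\le k$, and $s_j(k)=1$ otherwise. Let $Y_k$ be a set of size $2^{s_0(k)}$.

**(c)** Fix a non-principal ultrafilter $\mathcal U$ on $\mathbb N$; 'most $k$' will refer to $\mathcal U$. Call $W\subseteq\prod_kY_k$ *$j$-small* if there are $S(k)\subseteq Y_k$, with $\#S(k)\le2^{s_j(k)}$, such that each $y\in W$ has $y(k)\in S(k)$ for most $k$.

For $j\ge1$, finite sets are $j$-small and the whole product is not. Let $\kappa_j$ be the least cardinal of a set which is not $j$-small. These infinite cardinals are non-increasing, so we can fix $j\ge1$ with $\kappa_j=\kappa_{j+2}=\kappa$. Thus

- there is a set $\{y_\xi:\xi<\kappa\}$ which is not $j$-small;
- every set of size less than $\kappa$ is $(j+2)$-small.

Choose $J_k\subseteq I_k$ of size $s_{j+1}(k)$. Let $\nu_k$ be the distribution of a random subset of $J_k$ containing each point independently with probability $1/m_k$. Suppressing $k$, write
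$$m=m_k,\quad s=s_{j+1}(k),\quad a=s_{j+2}(k)=s^{1/4},\quad d=3\cdot4^ks_0(k).$$
For large $k$ we have $(2m)^k\le a$. Also $s_0(k)=a^{4^{j+2}}$, so $d\le2^a$ for large $k$.

**(d)** For all large $k$ there are $d$-tuples $\Gamma_k(y,w)$ of subsets of $J_k$, indexed by $y,w\in Y_k$, with two properties.

(1) If $\mathcal C\subseteq\mathcal PJ_k$ and $\nu_k\mathcal C\ge4^{-k}$, then fewer than $2^s$ points $y$ admit a $w$ such that no term of $\Gamma_k(y,w)$ belongs to $\mathcal C$.

(2) Let $y\in Y_k$, and let $\mathcal T$ be a family of at most $2^{4ak}$ subsets of $J_k$, each of size at least $s/a$. Then there is a $w$ such that
$$\#(T\cap x_1\cap\dots\cap x_r)\ge(2m)^{-r}\#T$$
whenever $T\in\mathcal T$, $1\le r\le k$ and $x_1,\dots,x_r$ are terms of $\Gamma_k(y,w)$.

To see this, choose all the terms independently with distribution $\nu_k$. The probability that (1) fails is at most
$$2^{2^s}\bigl((\#Y_k)^2e^{-4^{-k}d}\bigr)^{2^s}=\bigl(2\cdot4^{s_0(k)}e^{-3s_0(k)}\bigr)^{2^s},$$
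which tends to $0$.

In (2) it is enough to consider terms in distinct positions. The size of each intersection is then binomial, with mean $m^{-r}\#T\ge a^2$. By Chernoff's bound it is less than half its mean with probability at most $e^{-a^2/8}$. So for fixed $y$ and $\mathcal T$, a given $w$ fails with probability at most $2^{4ak}(d+1)^ke^{-a^2/8}$, which is at most $\frac12$ for large $k$. Different $w$ fail independently. Hence (2) fails with probability at most
$$\#Y_k\cdot(2^s+1)^{2^{4ak}}\cdot2^{-\#Y_k}.$$
This tends to $0$, because $4ak\le s$ for large $k$ and $\#Y_k\ge2^{s^4}$.

**(e)** We choose $w_\xi\in\prod_kY_k$ recursively for $\xi<\kappa$. Writing $\Gamma_k^\xi=\Gamma_k(y_\xi(k),w_\xi(k))$, we ensure that

(3) for any $\eta_1,\dots,\eta_r$, not necessarily distinct, most $k$ have the property that $\#(x_1\cap\dots\cap x_r)\ge(2m)^{-r}s$ for all choices of terms $x_i$ of $\Gamma_k^{\eta_i}$.

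At stage $\xi$ the set $\{y_\eta,w_\eta:\eta<\xi\}$ is $(j+2)$-small. Let $\langle S(k)\rangle$ witness this, so that $\#S(k)\le2^a$. For large $k$ the tuples $\Gamma_k(y,w)$ with $y,w\in S(k)$ have at most $2^{3a}$ terms altogether. Let $\mathcal T_k$ consist of $J_k$ and those intersections of at most $k$ of these terms which have size at least $s/a$. Then $\#\mathcal T_k\le2^{4ak}$. Choose $w_\xi(k)$ by applying (2) to $y_\xi(k)$ and $\mathcal T_k$.

To check (3) for indices $\eta_i\le\xi$, first intersect the terms whose indices are less than $\xi$. For most $k$ the result belongs to $\mathcal T_k$, by the inductive hypothesis and the inequality $(2m)^k\le a$. Then (2) deals with the remaining terms.

Let $\mathcal G$ be the family of sets $x\subseteq\mathbb N$ such that, for some $\xi$, $x$ includes a term of $\Gamma^\xi_k$ for most $k$. By (3), finite intersections from $\mathcal G$ are infinite. Let $\mathcal F\supseteq\mathcal G$ be a non-principal ultrafilter.

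**(f)** Put $\phi(t)=\{n:t\in E_n\}$, and let $\pi$ be the distribution of $\phi$, the product measure on $\mathcal P\mathbb N$ with probabilities $p_n$. By Lusin's theorem, every measurable set of positive measure includes a compact set $Q$ of positive measure on which $\phi$ is continuous. We must show that $\phi[Q]$ meets $\mathcal F$.

Let $F\subseteq\prod_k\mathcal PJ_k$ be the compact set of those subsets of $\bigcup_kJ_k$ which are included in a member of $\phi[Q]$, and let $\nu=\prod_k\nu_k$. Since $p_n\ge1/m_k$ on $J_k$, a $\nu$-random set can be realized as a subset of a $\pi$-random set. So $\nu F\ge\pi(\phi[Q])>0$. As $\mathcal G$ is closed under supersets, it is enough to find a member of $F\cap\mathcal G$.

For $u\in\prod_{i<k}\mathcal PJ_i$ let $f(u)$ be the relative measure of $F$ in the cylinder determined by $u$. Call $u$ *admissible* if $f(u)\ge2^{-k}\nu F$. For admissible $u$ the set
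$$\mathcal C(u)=\{v\subseteq J_k:f(u^\frown v)\ge f(u)/2\}$$
has measure at least $f(u)/2$, and this is at least $4^{-k}$ for large $k$.

For large $k$ let $S(k)$ be the union, over admissible $u$, of the exceptional sets of points $y$ given by (1) for $\mathcal C(u)$. Then
$$\#S(k)\le2^s\prod_{i<k}2^{\#J_i}\le2^{2s}\le2^{s_j(k)}.$$
Since $\{y_\xi:\xi<\kappa\}$ is not $j$-small, some $\xi$ has $y_\xi(k)\notin S(k)$ for most $k$. Choose $x(k)\in\mathcal C(x{\restriction}k)$ recursively, taking a term of $\Gamma_k^\xi$ whenever possible. Every $x{\restriction}k$ is admissible, so $x$ belongs to the closed set $F$. A term of $\Gamma_k^\xi$ is taken for most $k$, so $x\in\mathcal G$. Thus $\mu^*(\lim_{\mathcal F}E_n)=1$.

**(g)** Finally suppose that $p_n\le1-1/r$ for all large $n$, and that $\lim_{\mathcal F}E_n$ has positive inner measure for some non-principal $\mathcal F$. By Lusin's theorem $\mathcal F$ includes a compact set of positive $\pi$-measure. By the zero-one law it includes a $\pi$-conegligible set. But we can couple $r$ random sets, each with distribution $\pi$, so that every large $n$ is omitted by at least one of them. Almost surely they all belong to $\mathcal F$ and have finite intersection, which is impossible. ∎

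**3B Problems** Problem 2H(b) of [SF93], which compares pointwise convergence with convergence in measure, is not treated here. Theorem A suggests two further questions.

**(a)** Can the set $D$ in Theorem A be the whole of $[0,1]$?

**(b)** Can (α) fail in a model in which there is a non-negligible set of size $\aleph_1$?
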